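\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,shuffle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\sym{\mathrm{Sym}}
\def\qsym{\mathrm{QSym}}
\def\ncqsym{\mathrm{NCQSym}}
\def\sort{\mathsf{sort}}
\def\set{\mathsf{set}}
\def\aut{\mathsf{aut}}
\def\hgt{\mathsf{ht}}
\def\ides{\mathsf{iDes}}
\def\piv{\mathsf{piv}}
\def\col{\mathsf{col}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{Murnaghan--Nakayama Signs and Quasisymmetric Powersum Bases in Commuting and Non-commuting Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

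\begin{document}
\maketitle

\begin{abstract}
We determine which quasisymmetric powersums obey a Murnaghan--Nakayama rule. Lazzeroni proved such a rule, a cancellation-free expansion in the fundamental basis, for the bases that come from total orders. We show that a family which refines the symmetric powersums and has the deconcatenation coproduct has the signs of this rule if and only if it is monomial positive and has the shuffle product, and we give the coefficients. Thus the signs force the product. In non-commuting variables we classify the families with these signs. They are the averages of Lazzeroni's filling construction over random orders that compare sets first by a level and then by one pivot element. As a consequence we list all total orders for which that construction has the deconcatenation coproduct.
\end{abstract}

\section{Introduction}

In the Hopf algebra $\sym$ of symmetric functions, the Murnaghan--Nakayama rule expands a powersum $p_\lambda$ in Schur functions. One cuts a diagram into ribbons of the prescribed sizes, and each ribbon contributes a sign given by its height. In the larger Hopf algebra $\qsym$ of quasisymmetric functions, the fundamental functions $F_\beta$ of Gessel \cite{Ges} take the place of Schur functions, and $p_\lambda$ can be split into pieces $P_\alpha$ indexed by the rearrangements of $\lambda$. For example, $p_{21}=P_{21}+P_{12}$ with
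\[
P_{21}=M_{21}+M_3=F_3-F_{12},\qquad P_{12}=M_{12}=F_{12}-F_{111}.
\]
The sign of $F_\beta$ in $P_\alpha$ is found by cutting the ribbon of $\beta$ into pieces whose sizes are the parts of $\alpha$ and adding their heights. We call these the \emph{Murnaghan--Nakayama signs}.

There are many ways to split $p_\lambda$. The quasisymmetric powersums of types 1 and 2 were studied in \cite{BDHMN}, where they are also expanded in the fundamental basis. The basis in the example was found independently in \cite{AWW} and \cite{Laz}, and both papers give its fundamental expansion. In \cite{Laz}, Lazzeroni attaches a basis to every total order on the positive integers and proves a Murnaghan--Nakayama rule for it. As in that paper, we use this name for the change of basis from $P$ to $F$. His proof passes through the Hopf algebra $\ncqsym$ of quasisymmetric functions in non-commuting variables, where he builds bases from total orders on disjoint sets and gives sufficient conditions for their product and coproduct rules. Liu and Tang \cite{LT} later described all bases of $\qsym$ with a shuffle product and a deconcatenation coproduct, and determined the powersum bases whose monomial coefficients are nonnegative integers.

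In this paper we find the exact range of Lazzeroni's rule. We start from a family that refines the powersums and has the deconcatenation coproduct, and we assume nothing about its product. Theorem \ref{thm:Q} in Section \ref{sec:cob} says that the family has the Murnaghan--Nakayama signs if and only if it is monomial positive and has the shuffle product. It also gives a cancellation-free formula for the coefficients. The formula is the easy direction. The converse needs only two coefficients of each $P_\alpha$, but it needs them in all degrees (Remark \ref{rem:finite}), and our proof uses entire functions.

Theorem \ref{thm:NC} in Section \ref{sec:def} is the corresponding statement in $\ncqsym$, together with an explicit list of the families. They all come from what we call random pivot orders, and those with integer coefficients come from deterministic ones. The proofs occupy Sections \ref{sec:basic} to \ref{sec:orders}. In Section \ref{sec:orders} we also turn the sufficient conditions of \cite{Laz} on total orders into a classification of those with the coproduct rule, answer a question asked there, and remove the hypothesis on the order that is used there to pass to $\qsym$.

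Several of our tools have earlier sources. Describing a basis by one function on indices follows \cite{LT}; see also the noncommutative zeta functions of \cite{AM17}. For sets of size one, the classification of invariant random orders is due to Jacka and Warren \cite{JW}, and it was applied to $\qsym$ by Gnedin and Olshanski \cite{GO}. We borrow their use of limiting frequencies. For deterministic orders on sets of one fixed size, the classification is close to Leeb's canonical ordering theorem; see \cite{NPRV}. Our proofs do not depend on these results.

\section{Preliminaries for QSym}

All coefficients are real. Let $\alpha=(a_1,\dots,a_k)$ be a composition of $n$. We write $\ell(\alpha)=k$ and
\[
\set(\alpha)=\{a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_{k-1}\},\qquad \aut(\alpha)=\prod_i m_i(\alpha)!,
\]
where $m_i(\alpha)$ is the number of parts equal to $i$. The decreasing rearrangement of $\alpha$ is $\sort(\alpha)$, concatenation is written $\alpha|\beta$, and $\alpha\shuffle\beta$ is the multiset of shuffles. For compositions of $n$ we write $\alpha\le\beta$ if $\set(\alpha)\supseteq\set(\beta)$. In that case $\alpha=\alpha^{(1)}|\cdots|\alpha^{(l)}$, where $\alpha^{(j)}$ is a composition of the $j$th part of $\beta$.

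The monomial basis $M_\alpha=\sum_{i_1<\dots<i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$ and the fundamental basis are related by
\begin{equation}\label{eq:MF}
F_\alpha=\sum_{\beta\le\alpha}M_\beta,\qquad M_\alpha=\sum_{\beta\le\alpha}(-1)^{\ell(\beta)-\ell(\alpha)}F_\beta .
\end{equation}
The coproduct is $\Delta M_\gamma=\sum_{\alpha|\beta=\gamma}M_\alpha\otimes M_\beta$. We write $[M_\beta]G$ and $[F_\beta]G$ for coefficients. A family is \emph{monomial positive} if all its monomial coefficients are nonnegative.

\begin{definition}
A \emph{powersum family in $\qsym$} consists of homogeneous elements $P_\alpha$ of degree $|\alpha|$, with $P_\emptyset=1$, such that
\[
\sum_{\sort(\alpha)=\lambda}P_\alpha=p_\lambda
\qquad\text{and}\qquad
\Delta P_\gamma=\sum_{\alpha|\beta=\gamma}\frac{\aut(\gamma)}{\aut(\alpha)\aut(\beta)}P_\alpha\otimes P_\beta .
\]
It has the \emph{shuffle product} if $P_\alpha P_\beta=\sum_{\gamma\in\alpha\shuffle\beta}\frac{\aut(\alpha)\aut(\beta)}{\aut(\gamma)}P_\gamma$ for all $\alpha,\beta$.
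\end{definition}

The powersum families with the shuffle product are the quasisymmetric power sum bases of \cite{LT}.

\section{Change of Basis}\label{sec:cob}

Let $\alpha=(a_1,\dots,a_k)$ and $\beta$ be compositions of $n\geq1$. Put
\[
\hgt(\beta,\alpha)=|\set(\beta)\setminus\set(\alpha)|,\qquad
J(\beta,\alpha)=\{i\in[k-1]: a_1+\dots+a_i\in\set(\beta)\}.
\]
Cut the ribbon of $\beta$ into consecutive pieces with $a_1,\dots,a_k$ boxes. Then $\hgt(\beta,\alpha)$ is the sum of their heights, and $J(\beta,\alpha)$ records the cuts that fall between two rows. For $\sigma=\sigma_1\cdots\sigma_k\in\mathfrak S_k$, let $\alpha_\sigma=(a_{\sigma_1},\dots,a_{\sigma_k})$, and let $\ides(\sigma)$ be the set of $i$ such that $i+1$ comes before $i$ in $\sigma$.

\begin{theorem}\label{thm:Q}
For a powersum family in $\qsym$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It has the Murnaghan--Nakayama signs: $(-1)^{\hgt(\beta,\alpha)}[F_\beta]P_\alpha\ge0$ for all $\alpha,\beta$.
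\item $[F_{(n)}]P_\alpha\ge0$ and $[F_\alpha]P_\alpha\ge0$ for every composition $\alpha$ of every $n\ge1$.
\item It is monomial positive and has the shuffle product.
\end{enumerate}
When these hold, the fundamental expansion is given without cancellation by
\begin{equation}\label{eq:MN}
P_\alpha=\sum_{\beta}(-1)^{\hgt(\beta,\alpha)}\Bigg(\sum_{\substack{\sigma\in\mathfrak S_k\\ \ides(\sigma)=J(\beta,\alpha)}}[M_{(n)}]P_{\alpha_\sigma}\Bigg)F_\beta .
\end{equation}
\end{theorem}

We prove this theorem in Section \ref{sec:proofQ}. The inner sum can be read on ribbons. Shrink each of the $k$ pieces to one box. Then $\sigma^{-1}$ runs over the standard fillings of the shrunken ribbon that increase along rows and decrease down columns.

\begin{example}
For the basis of \cite{AWW,Laz}, the coefficient $[M_{(n)}]P_\gamma$ is $1$ if $\gamma$ is weakly decreasing and $0$ otherwise. Take $\alpha=(1,2,1,1)$ and $\beta=(1,1,3)$. Then $\hgt(\beta,\alpha)=1$ and $J(\beta,\alpha)=\{1\}$, so $\sigma$ is $2134$, $2314$ or $2341$. Each of these sorts $\alpha$, and $[F_\beta]P_\alpha=-3$, as in \cite[Section 5]{Laz}. For the basis of type 2 we have $[M_{(n)}]P_\gamma=\aut(\gamma)/\ell(\gamma)!$, and the same three permutations give $-3/4$.
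\end{example}

\section{Preliminaries for NCSym and NCQSym}

We refer to \cite{BZ,RS} for these algebras. A \emph{block} is a nonempty finite subset of $\R$. A \emph{set composition} $\Phi=B_1|\cdots|B_k$ is a list of pairwise disjoint blocks, and their union is its \emph{ground set}. We write $\ell(\Phi)=k$ and $\rho(\Phi)=(|B_1|,\dots,|B_k|)$, and $\sort(\Phi)$ is the underlying set partition. A \emph{segment} of $\Phi$ is a list of consecutive blocks. We write $\Phi\le\Psi$ if $\Psi$ is obtained from $\Phi$ by merging adjacent blocks. In that case $\Phi=\Phi^{(1)}|\cdots|\Phi^{(l)}$, where the ground set of $\Phi^{(j)}$ is the $j$th block of $\Psi$.

The standardization $\Phi^\downarrow$ is obtained by mapping the ground set increasingly onto some $[n]$. Every object indexed by a set composition will depend only on its standardization. Thus $M_\Phi$ means $M_{\Phi^\downarrow}$, and likewise for $P_\Phi$ and $f(\Phi)$ below.

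For a set composition $\Phi$ of $[n]$, let $M_\Phi$ be the sum of the non-commuting monomials $x_{i_1}\cdots x_{i_n}$ for which $j\mapsto i_j$ is constant on blocks and strictly increases from each block to the next. These elements form a basis of $\ncqsym$, and
\[
\Delta M_\Phi=\sum_{\Phi=\Phi_1|\Phi_2}M_{\Phi_1}\otimes M_{\Phi_2}.
\]
Letting the variables commute gives the Hopf map $\rho:\ncqsym\to\qsym$ with $\rho(M_\Phi)=M_{\rho(\Phi)}$. For a set partition $\phi$, the powersum $p_\phi$ is the sum of the $M_\Psi$ for which every block of $\Psi$ is a union of blocks of $\phi$.

Let $S,S'\subset\R$ be disjoint finite sets. For monomials $G,G'$ of degrees $|S|,|S'|$, let $G\cdot_{S,S'}G'$ be the monomial obtained by writing $G$ in the positions $S$, writing $G'$ in the positions $S'$, and reading from left to right. Extend this bilinearly. It is the ordinary product when $S$ lies entirely to the left of $S'$, and in general it is the product of the Hopf monoid behind $\ncqsym$ \cite{AM10}. If $\Phi,\Psi$ have ground sets $S,S'$, then $M_\Phi\cdot_{S,S'}M_\Psi$ is the sum of the $M_\Theta$ for which $\Theta$ restricts to $\Phi$ on $S$ and to $\Psi$ on $S'$.

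\section{Basic Definitions}\label{sec:def}

\begin{definition}\label{def:NC}
A \emph{powersum family in $\ncqsym$} consists of homogeneous elements $P_\Phi$ of degree $n$, one for each set composition $\Phi$ of each $[n]$, with $P_\emptyset=1$, such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_{\sort(\Phi)=\phi}P_\Phi=p_\phi$;
\item $\Delta P_\Phi=\sum_{\Phi=\Phi_1|\Phi_2}P_{\Phi_1}\otimes P_{\Phi_2}$;
\item $M_\Psi$ occurs in $P_\Phi$ only if every block of $\Psi$ is a union of blocks of $\Phi$.
\end{enumerate}
It has the \emph{interleaved shuffle product} if
\begin{equation}\label{eq:prod}
P_\Phi\cdot_{S,S'}P_\Psi=\sum_{\Upsilon\in\Phi\shuffle\Psi}P_\Upsilon
\end{equation}
whenever $\Phi,\Psi$ have disjoint ground sets $S,S'$. It has the \emph{shifted shuffle product} if \eqref{eq:prod} holds whenever $S$ lies entirely to the left of $S'$.
\end{definition}

For a monomial positive family, (iii) follows from (i).

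We recall the construction of \cite[Sections 8 and 11]{Laz}. Let $\rhd$ be a total order on the blocks of $\Phi=B_1|\cdots|B_k$. A \emph{filling} $\mathsf F$ puts $B_i$ in row $i$ of a matrix, with $B_1$ in the first column. The block $B_{i+1}$ goes one column to the right of $B_i$, or it may stay in the same column if $B_i\rhd B_{i+1}$. Let $\col(\mathsf F)$ list the unions of the nonempty columns, and put
\[
P^\rhd_\Phi=\sum_{\mathsf F}M_{\col(\mathsf F)} .
\]

\begin{definition}
Fix Borel probability measures $\mu_k$ on $[0,1]\times[k]$ for $k\ge1$, and a Borel function $s:[0,1]\to\{1,-1\}$. Given pairwise disjoint blocks, let each block $B$ independently draw a pair $(x_B,i_B)$ from $\mu_{|B|}$. Call $x_B$ the \emph{level} of $B$, and call the $i_B$th smallest element of $B$ its \emph{pivot} $\piv(B)$. The resulting \emph{random pivot order} is
\[
A\rhd B\iff x_A>x_B,\quad\text{or}\quad x_A=x_B\ \text{ and }\ s(x_A)\piv(A)>s(x_B)\piv(B).
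\]
It is \emph{deterministic} if every $\mu_k$ is a point mass.
\end{definition}

\begin{example}
The main order of \cite{Laz} is deterministic. Its levels increase with the size, its pivots are the minima, and $s=-1$. If we give all sizes the same level instead, then $A\rhd B$ means $\min A<\min B$. For this order $1|34|2$ has the two fillings
\[
\begin{array}{|ccc}
1&\cdot&\cdot\\ \cdot&34&\cdot\\ \cdot&\cdot&2\\ \hline 1&34&2
\end{array}
\qquad\qquad
\begin{array}{|cc}
1&\cdot\\ 34&\cdot\\ \cdot&2\\ \hline 134&2
\end{array}
\]
so $P^\rhd_{1|34|2}=M_{1|34|2}+M_{134|2}$. Its image in $\qsym$ is $F_{31}-F_{211}$.
\end{example}

\begin{theorem}\label{thm:NC}
For a powersum family in $\ncqsym$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It has the Murnaghan--Nakayama signs: $(-1)^{\hgt(\beta,\rho(\Phi))}[F_\beta]\rho(P_\Phi)\ge0$ for all $\Phi,\beta$.
\item $[F_{(n)}]\rho(P_\Phi)\ge0$ and $[F_{\rho(\Phi)}]\rho(P_\Phi)\ge0$ for every set composition $\Phi$ of every $[n]$, $n\ge1$.
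\item It is monomial positive and has the interleaved shuffle product.
\item There is a random pivot order $\rhd$ such that $P_\Phi=\E\,P^\rhd_\Phi$ for all $\Phi$.
\end{enumerate}
Every random pivot order gives such a family, and for $\Phi=B_1|\cdots|B_k$ with $\rho(\Phi)=\alpha$,
\begin{equation}\label{eq:MNprob}
\rho(P_\Phi)=\sum_\beta(-1)^{\hgt(\beta,\alpha)}\Pr\big(\{i:B_{i+1}\rhd B_i\}=J(\beta,\alpha)\big)F_\beta .
\end{equation}
The family has integer monomial coefficients if and only if $\rhd$ can be taken deterministic.
\end{theorem}

The equivalence of (a), (b) and (c) is proved in Section \ref{sec:proofQ}, and the rest in Section \ref{sec:proofNC}.

\section{Basic Theorems and Properties}\label{sec:basic}

\subsection{Coproduct}

A \emph{weight} is a real function $f$ on set compositions such that $f(\emptyset)=1$ and $\sum_{\sort(\Phi)=\phi}f(\Phi)=1$ for every set partition $\phi$. Given a weight, put
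\begin{equation}\label{eq:Pf}
P^f_\Phi=\sum_{\Psi\ge\Phi}f(\Phi^{(1)})\cdots f(\Phi^{(l)})\,M_\Psi .
\end{equation}
Since $f(B)=1$ for a single block, these elements are unitriangular and form a basis. The value $f(\Phi)$ is the coefficient of $M_{[n]}$ in $P^f_\Phi$, so $P^f$ is monomial positive exactly when $f\ge0$.

The coproduct of $\ncqsym$ forgets how its two tensor factors were interleaved. In the next proof we recover this information by appending a large block.

\begin{proposition}\label{prop:weight}
The powersum families in $\ncqsym$ are exactly the families $P^f$ with $f$ a weight.
\end{proposition}

\begin{proof}
The family $P^f$ satisfies (ii) and (iii) by \eqref{eq:Pf}. If the blocks of $\Psi$ are unions of blocks of $\phi$, then the coefficient of $M_\Psi$ in $\sum_{\sort(\Phi)=\phi}P^f_\Phi$ is a product of sums of $f$, one for each block of $\Psi$. Each sum is $1$, which gives (i).

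Conversely, let $P$ be a powersum family and put $c(\Phi,\Psi)=[M_\Psi]P_\Phi$. By (i), $P_{[n]}=M_{[n]}$. The coefficient of $M_{\Psi_1}\otimes M_{\Psi_2}$ in $\Delta P_\Gamma$ gives
\begin{equation}\label{eq:cop}
\sum_\Upsilon c(\Gamma,\Upsilon)=c(\Gamma_1,\Psi_1)\,c(\Gamma_2,\Psi_2).
\end{equation}
Here $\Upsilon=\Upsilon_1|\Upsilon_2$ runs over the set compositions of the ground set of $\Gamma$ with $\Upsilon_j^\downarrow=\Psi_j^\downarrow$. On the right, $\Gamma=\Gamma_1|\Gamma_2$ is the factorization in which $\Gamma_1$ has the degree of $\Psi_1$. The right side is $0$ if there is no such factorization.

Fix a finite set $S$. Choose a block $C$ disjoint from $S$, with $|C|>|S|$ and with a point between any two points of $S$. Let $\Phi$ be a set composition of a subset of $S$. By (iii):
\begin{quote}
$(*)$ If $\Upsilon$ has the ground set of $\Phi|C$ and $c(\Phi|C,\Upsilon)\ne0$, then any block of $\Upsilon$ of size $|C|$ equals $C$.
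\end{quote}
Let $\Psi$ have the same ground set as $\Phi$, and apply \eqref{eq:cop} to $\Gamma=\Phi|C$ and the pair $(\Psi,C)$. By $(*)$ only $\Upsilon=\Psi|C$ contributes, so
\begin{equation}\label{eq:ruler}
c(\Phi|C,\Psi|C)=c(\Phi,\Psi).
\end{equation}

Now let $\Phi$ and $\Psi=\Psi_1|\Psi_2$ have ground set $S$, and apply \eqref{eq:cop} to $\Phi|C$ and the pair $(\Psi_1,\Psi_2|C)$. By $(*)$ a contributing $\Upsilon$ ends with $C$. A point of $S$ is determined by the number of points of $C$ below it. Hence $\Upsilon$ ends with $\Psi_2|C$, and then $\Upsilon=\Psi|C$. Using \eqref{eq:ruler} we get
\[
c(\Phi,\Psi)=c(\Phi_1,\Psi_1)\,c(\Phi_2|C,\Psi_2|C),
\]
where $\Phi=\Phi_1|\Phi_2$ is the factorization with matching degrees, and the right side is $0$ if there is none. Suppose the last factor is nonzero. By $(*)$, the block $C$ occupies the same positions in $(\Phi_2|C)^\downarrow$ and in $(\Psi_2|C)^\downarrow$. So $\Phi_2$ and $\Psi_2$ have the same ground set, and the factor equals $c(\Phi_2,\Psi_2)$ by \eqref{eq:ruler}.

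Induction on $\ell(\Psi)$ now gives \eqref{eq:Pf} with $f(\Phi)=[M_{[n]}]P_\Phi$. The coefficient of $M_{[n]}$ in (i) shows that $f$ is a weight.
\end{proof}

\subsection{Product}

For a function $h$ on set compositions, write $h(\Phi\shuffle\Psi)=\sum_{\Upsilon\in\Phi\shuffle\Psi}h(\Upsilon)$. We call $h$ \emph{multiplicative} if
\begin{equation}\label{eq:mult}
h(\Phi\shuffle\Psi)=h(\Phi)h(\Psi)
\end{equation}
whenever $\Phi$ and $\Psi$ have disjoint ground sets.

\begin{proposition}\label{prop:prod}
The family $P^f$ has the interleaved shuffle product if and only if $f$ is multiplicative. It has the shifted shuffle product if and only if $f$ satisfies \eqref{eq:mult} whenever $\Phi$ lies entirely to the left of $\Psi$.
\end{proposition}

\begin{proof}
Compare the coefficients of $M_\Theta$ in \eqref{eq:prod}, where $\Theta=C_1|\cdots|C_l$. Both vanish unless $\Phi=\Phi_1|\cdots|\Phi_l$ and $\Psi=\Psi_1|\cdots|\Psi_l$, where the possibly empty segments $\Phi_j$ and $\Psi_j$ have ground sets $C_j\cap S$ and $C_j\cap S'$. In that case the two coefficients are $\prod_jf(\Phi_j)f(\Psi_j)$ and $\prod_jf(\Phi_j\shuffle\Psi_j)$. This proves sufficiency in both statements, and $l=1$ proves necessity.
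\end{proof}

\section{The Projection onto QSym}

\subsection{The Fundamental Expansion}

Let $f$ be a weight and $\Phi=B_1|\cdots|B_k$ with $k\ge1$. For $I\subseteq[k-1]$, cut $\Phi$ after $B_i$ for each $i\in I$, and let $W(I)$ be the product of the values of $f$ on the resulting segments. Put
\[
q(J)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}W(I),\qquad \Phi_\sigma=B_{\sigma_1}|\cdots|B_{\sigma_k}.
\]
The next lemma extends the expansions for a single order found in \cite[Section 3]{AWW} and \cite[Section 10]{Laz}.

\begin{lemma}\label{lem:F}
With $\alpha=\rho(\Phi)$ we have $[F_\beta]\rho(P^f_\Phi)=(-1)^{\hgt(\beta,\alpha)}q(J(\beta,\alpha))$. If $f$ is multiplicative, then $q(J)=\sum_{\ides(\sigma)=J}f(\Phi_\sigma)$.
\end{lemma}

\begin{proof}
The image $\rho(P^f_\Phi)$ has one term for each $I$, with coefficient $W(I)$. By \eqref{eq:MF}, this term contributes to $F_\beta$ exactly when $I\subseteq J(\beta,\alpha)$. Its sign is then $(-1)^{|\set(\beta)|-|I|}$, and $|\set(\beta)|=\hgt(\beta,\alpha)+|J(\beta,\alpha)|$. This proves the first claim.

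The shuffles of the segments cut out by $I$ are the $\Phi_\sigma$ with $\ides(\sigma)\subseteq I$. For multiplicative $f$ we therefore have $W(I)=\sum_{\ides(\sigma)\subseteq I}f(\Phi_\sigma)$. M\"obius inversion gives the second claim.
\end{proof}

Define the convolution $(h*h')(\Phi)=\sum_{\Phi=\Phi_1|\Phi_2}h(\Phi_1)h'(\Phi_2)$. The convolution inverse of $f$ has $f^{-1}(\emptyset)=1$ and $f^{-1}(\Phi)=\sum_I(-1)^{|I|+1}W(I)$. Put
\[
g(\Phi)=(-1)^{\ell(\Phi)}f^{-1}(\Phi).
\]
Then $f(\Phi)=q(\emptyset)$ and $g(\Phi)=q([k-1])$, so Lemma \ref{lem:F} gives
\begin{equation}\label{eq:fg}
[F_{(n)}]\rho(P^f_\Phi)=f(\Phi),\qquad [F_{\rho(\Phi)}]\rho(P^f_\Phi)=g(\Phi).
\end{equation}

The function $g$ is again a weight. Indeed, let $G(\phi)=\sum_{\sort(\Phi)=\phi}f^{-1}(\Phi)$. Summing $f*f^{-1}$ over the orderings of a nonempty $\phi$ gives $\sum_{\psi\subseteq\phi}G(\psi)=0$, where $\psi$ runs over the sets of blocks of $\phi$. By induction $G(\phi)=(-1)^{k}$ when $\phi$ has $k$ blocks.

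\subsection{The Signs Force the Product}

We show that $f$ is multiplicative as soon as $f$ and $g$ are nonnegative. In that case each of them is a probability distribution on the orderings of any given set partition. The first step is to prove that these distributions are compatible with deleting a block.

We use the Phragm\'en--Lindel\"of theorem \cite[\S5.61]{Tit} in the following form. If an entire function of exponential type is bounded by $L$ on the sides of a sector of opening less than $\pi$, then it is bounded by $L$ on the sector.

\begin{lemma}\label{lem:entire}
An entire function with $|U(t)|\le L\,e^{|t|-|\re t|}$ for all $t\in\mathbb C$ is constant.
\end{lemma}

\begin{proof}
Let $0<\theta<\pi/2$ and $\kappa=\tan(\theta/2)$. On the rays $\arg t=\theta$ and $\arg t=\pi-\theta$ we have $|t|-|\re t|=\kappa\im t$. Hence $|U(t)e^{i\kappa t}|\le L$ on these rays, and so also on the sector between them. Letting $\theta\to0$ gives $|U|\le L$ on the upper half-plane. The same applies to $U(-t)$, so $U$ is constant by Liouville's theorem.
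\end{proof}

\begin{proposition}\label{prop:delete}
Let $f$ be a weight with $f\ge0$ and $g\ge0$. If the block $B$ is disjoint from the blocks of $\Phi$, then $f(\Phi\shuffle B)=f(\Phi)$ and $g(\Phi\shuffle B)=g(\Phi)$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ smaller than every distance between two points of the ground set of $\Phi|B$. Let $\theta_1,\theta_2,\dots$ be independent and uniform in $(0,\delta)$, and let $Y_j=B+\theta_j$. Almost surely the $Y_j$ are disjoint from one another and from the blocks of $\Phi$. Moreover $(\Phi|Y_1)^\downarrow=(\Phi|B)^\downarrow$. For a possibly empty segment $\Psi$ of $\Phi$ and for $h\in\{f,f^{-1}\}$, put
\[
h_\Psi(t)=\sum_{m\ge0}t^m\,\E\,h\big(\Psi\shuffle(Y_1|\cdots|Y_m)\big).
\]

The $m!$ sets $\Psi\shuffle(Y_{\sigma_1}|\cdots|Y_{\sigma_m})$ are disjoint sets of orderings of one set partition. By symmetry, the sum of $h$ over each of them has the same expectation. Since $f$ and $g$ are nonnegative weights, the sum of $|h|$ over all orderings is $1$. So the coefficient of $t^m$ has absolute value at most $1/m!$. Thus $h_\Psi$ is entire and $|h_\Psi(t)|\le e^{|t|}$. When $\Psi$ is empty these sets contain all the orderings, so $f_\emptyset(t)=e^t$ and $f^{-1}_\emptyset(t)=e^{-t}$.

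Put $U_\Psi=e^{-t}f_\Psi$ and $V_\Psi=e^tf^{-1}_\Psi$. Then $U_\emptyset=V_\emptyset=1$ and
\begin{equation}\label{eq:bounds}
|U_\Psi(t)|\le e^{|t|-\re t},\qquad |V_\Psi(t)|\le e^{|t|+\re t}.
\end{equation}
Cutting an element of $\Psi\shuffle(Y_1|\cdots|Y_m)$ in two cuts both $\Psi$ and $Y_1|\cdots|Y_m$. The $Y_j$ on the two sides of the cut are independent. As $f*f^{-1}$ vanishes on nonempty set compositions, we obtain
\[
\sum_{\Psi=\Psi_1|\Psi_2}U_{\Psi_1}V_{\Psi_2}=0\qquad(\Psi\ne\emptyset).
\]

We claim that $U_\Psi$ and $V_\Psi$ are constant, and use induction on $\ell(\Psi)$. By the last identity and the induction hypothesis, $U_\Psi+V_\Psi$ is a constant $c$. Use the first bound in \eqref{eq:bounds} when $\re t\ge0$ and the second when $\re t\le0$. This gives $|U_\Psi(t)|\le(1+|c|)e^{|t|-|\re t|}$, and Lemma \ref{lem:entire} proves the claim.

Hence $f_\Phi(t)=f(\Phi)e^t$ and $f^{-1}_\Phi(t)=f^{-1}(\Phi)e^{-t}$. The coefficients of $t$ give the two identities.
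\end{proof}

\begin{proposition}\label{prop:force}
A weight $f$ with $f\ge0$ and $g\ge0$ is multiplicative.
\end{proposition}

\begin{proof}
Let $h\in\{f,g\}$. By Proposition \ref{prop:delete}, $h$ defines a random ordering of every finite family of disjoint blocks, and these orderings are compatible with restriction. Say that $\Phi$ \emph{occurs} if its blocks appear in the order given by $\Phi$. This event has probability $h(\Phi)$, and $\Phi$ and $\Psi$ both occur with probability $h(\Phi\shuffle\Psi)$. Let $\Phi'=\Phi+\theta$ for a small $\theta>0$, and put
\[
c_h(\Phi)=h(\Phi\shuffle\Phi')-h(\Phi)^2 .
\]
This does not depend on $\theta$ once $\theta$ is small. We first show that
\begin{equation}\label{eq:CS}
\big(h(\Phi\shuffle\Psi)-h(\Phi)h(\Psi)\big)^2\le c_h(\Phi)
\end{equation}
whenever the ground sets are disjoint. Take $N$ distinct small translates of $\Phi$. Let $\xi_1,\dots,\xi_N$ be the indicators that they occur, let $\bar\xi$ be their mean, and let $\eta$ be the indicator that $\Psi$ occurs. Any two distinct $\xi_j$ have covariance $c_h(\Phi)$, so the variance of $\bar\xi$ tends to $c_h(\Phi)$ as $N\to\infty$. The covariance of $\bar\xi$ and $\eta$ is $h(\Phi\shuffle\Psi)-h(\Phi)h(\Psi)$. So \eqref{eq:CS} follows from the Cauchy--Schwarz inequality. In particular $c_h(\Phi)\ge0$.

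We now prove $c_f(\Phi)=c_g(\Phi)=0$ by induction on $\ell(\Phi)\ge1$. By \eqref{eq:CS} and the induction hypothesis, $f$ and $g$ satisfy \eqref{eq:mult} whenever one of the two arguments is shorter than $\Phi$. The same then holds for $f^{-1}$. We have
\[
0=(f*f^{-1})(\Phi\shuffle\Phi')=\sum_{\substack{\Phi=\Phi_1|\Phi_2\\ \Phi'=\Phi'_1|\Phi'_2}}f(\Phi_1\shuffle\Phi'_1)\,f^{-1}(\Phi_2\shuffle\Phi'_2).
\]
Every factor splits by \eqref{eq:mult}, except in the two terms $f(\Phi\shuffle\Phi')$ and $f^{-1}(\Phi\shuffle\Phi')$. These equal $f(\Phi)^2+c_f(\Phi)$ and $f^{-1}(\Phi)^2+c_g(\Phi)$. Therefore
\[
0=\big((f*f^{-1})(\Phi)\big)^2+c_f(\Phi)+c_g(\Phi).
\]
All three terms are nonnegative, so all vanish. Now \eqref{eq:CS} shows that $f$ is multiplicative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Q}}\label{sec:proofQ}

We begin with the first three conditions of Theorem \ref{thm:NC}. By Proposition \ref{prop:weight} the family is $P^f$ for a weight $f$. Condition (a) implies (b), since both heights in (b) are $0$. If (b) holds, then $f\geq0$ and $g\ge0$ by \eqref{eq:fg}, and (c) follows from Propositions \ref{prop:force} and \ref{prop:prod}. If (c) holds, then $f$ is nonnegative and multiplicative, and (a) follows from Lemma \ref{lem:F}.

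\begin{proof}[Proof of Theorem \ref{thm:Q}]
Put $Q_\alpha=P_\alpha/\aut(\alpha)$, so that $\Delta Q_\gamma=\sum_{\alpha|\beta=\gamma}Q_\alpha\otimes Q_\beta$. Let $f(\alpha)=[M_{(n)}]Q_\alpha$ and $f(\emptyset)=1$. For $\beta=(b_1,\dots,b_l)$, the coefficient $[M_\beta]Q_\alpha$ is the coefficient of $M_{(b_1)}\otimes\dots\otimes M_{(b_l)}$ in the iterated coproduct of $Q_\alpha$. Hence
\[
Q_\alpha=\sum_{\beta\ge\alpha}f(\alpha^{(1)})\cdots f(\alpha^{(l)})M_\beta .
\]
Since $[M_{(n)}]p_\lambda=1$, the refinement property gives $\sum_{\sigma\in\mathfrak S_k}f(\alpha_\sigma)=1$. So $f(\Phi):=f(\rho(\Phi))$ is a weight, and $\rho(P^f_\Phi)=Q_{\rho(\Phi)}$.

Conditions (a) and (b) for $P$ are the same as those for $P^f$. If $P^f$ satisfies (c), then applying $\rho$ shows that $P$ does. If $P$ satisfies (c), then $f\ge0$, and the coefficient of the one-part monomial function in $Q_\alpha Q_\beta$ shows that $f$ is multiplicative. So $P^f$ satisfies (c) by Proposition \ref{prop:prod}. This proves the equivalence. Formula \eqref{eq:MN} is Lemma \ref{lem:F} multiplied by $\aut(\alpha)$.
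\end{proof}

Conversely, let $f$ be any weight that depends only on $\rho(\Phi)$. Applying $\rho$ to (i) and (ii) of Definition \ref{def:NC} shows that $P_\alpha=\aut(\alpha)\rho(P^f_\Phi)$, with $\rho(\Phi)=\alpha$, is a powersum family in $\qsym$.

\begin{remark}\label{rem:finite}
Signs in bounded degree are not enough. The weight $f(\alpha)=1/\ell(\alpha)!$ has $q(J)>0$ for all $J$, by Lemma \ref{lem:F}. Add $\varepsilon\ne0$ to $f(1,1,2)$ and subtract it from $f(1,2,1)$. The result is still a weight. Its family lacks the shuffle product, since $2f(1,1,2)+f(1,2,1)\ne f(1)f(1,2)$. For small $\varepsilon$ it has the Murnaghan--Nakayama signs up to any prescribed degree. By Theorem \ref{thm:Q} they fail in some higher degree.
\end{remark}

\section{Classification by Total Orders}\label{sec:orders}

\subsection{Proof of Theorem \ref{thm:NC}}\label{sec:proofNC}

Let $\rhd$ be a random pivot order, and put
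\begin{equation}\label{eq:forder}
f(B_1|\cdots|B_k)=\Pr(B_1\rhd\cdots\rhd B_k).
\end{equation}
This depends only on the standardization, and it is a nonnegative weight. Different blocks make independent draws, so $f$ is multiplicative and $\E P^\rhd_\Phi=P^f_\Phi$. Thus every random pivot order gives a powersum family satisfying (c), and \eqref{eq:MNprob} is Lemma \ref{lem:F}. A deterministic order gives integer coefficients. The next proposition supplies the remaining implications.

\begin{proposition}\label{prop:pivot}
Every nonnegative multiplicative weight $f$ has the form \eqref{eq:forder} for a random pivot order. If $f$ takes integer values, the order can be taken deterministic.
\end{proposition}

\begin{proof}
Multiplicativity gives $f(\Phi\shuffle B)=f(\Phi)$. By Kolmogorov's extension theorem, every countable family of disjoint blocks therefore carries a random total order $\rhd$ satisfying \eqref{eq:forder}. The orders induced on disjoint subfamilies are independent, because $f$ is multiplicative. The law of the order on a subfamily depends only on the relative position of its points. We must recover levels and pivots from this order.

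\medskip\noindent\emph{Step 1: a step function for each block.}
A \emph{probe} is a sequence of blocks $R=(R_1,R_2,\dots)$ inside a bounded interval, with $|R_j|=j$ and with $R_j$ entirely to the left of $R_{j+1}$. Fix a finite family $\mathcal B$ of disjoint blocks. In each component of $\R\setminus\bigcup\mathcal B$ place an infinite sequence of probes, from left to right, in disjoint intervals. Order the blocks of $\mathcal B$ and of all the probes together, and put
\[
\xi(B,R)=\sum_{j\ge1}2^{-j}\,\one[B\rhd R_j]\qquad(B\in\mathcal B).
\]

Let $D$ be a component of $\R\setminus B$. For probes $R,R'$ in $D$, the moment $\E\,\xi(B,R)\xi(B,R')$ has one value $a$ when $R\ne R'$ and one value $b$ when $R=R'$. Let $\xi_{\mathcal X}$ be the mean of $\xi(B,R)$ over a finite set $\mathcal X$ of probes in $D$. Then
\[
\E\,\xi_{\mathcal X}\xi_{\mathcal Y}=a+(b-a)\frac{|\mathcal X\cap\mathcal Y|}{|\mathcal X||\mathcal Y|}\longrightarrow a\qquad\text{as }|\mathcal X|,|\mathcal Y|\to\infty .
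\]
So $\xi_{\mathcal X}$ converges in $L^2$, to a limit that does not depend on the choice of probes. Call this limit $\tau_B(y)$ for $y\in D$. If $|B|=k$, then $\tau_B$ is a random step function on $\R\setminus B$. List its values from left to right as $v(B)=(v_0,\dots,v_k)\in[0,1]^{k+1}$.

The law $\lambda_k$ of $v(B)$ depends only on $k$, since the relative position of $B$ and $N$ probes in each component depends only on $k$ and $N$. The vectors $v(B)$ for $B\in\mathcal B$ are independent, since they can be computed from disjoint sets of probes. Finally, $A\rhd B$ implies $\xi(A,R)\ge\xi(B,R)$ for every $R$. So almost surely
\begin{equation}\label{eq:mono}
A\rhd B\ \Longrightarrow\ \tau_A\ge\tau_B\ \text{ on }\R\setminus(A\cup B).
\end{equation}

\medskip\noindent\emph{Step 2: almost surely $\tau_A\ne\tau_B$ for $A\ne B$.}
The two functions can only jump at points of $A$ and of $B$ respectively. If they agree on $\R\setminus(A\cup B)$, both are therefore constant. By independence it suffices to show that no $\lambda_k$ has an atom at a constant vector.

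Take $\mathcal B=\{X,Y,Z\}$, three blocks of size $k$ with disjoint convex hulls. Let $D$ be the component of $\R\setminus(X\cup Y)$ containing $Z$. Let $Z'$ be either $Z$ or the block $R_k$ of a probe $R$ in $D$. The number
\[
p=\Pr(X\rhd Z'\rhd Y\ \text{ and }\ \tau_X=\tau_Y)
\]
is the same for all these $Z'$. Indeed, we may compute $\tau_X$ and $\tau_Y$ from $N$ probes in each component of $\R\setminus(X\cup Y)$, taking those in $D$ to the right of $Z'$. The relative position of all the blocks involved is then independent of $Z'$.

Let $\chi$ be the indicator of the event that $X\rhd Y$ and $\tau_X=\tau_Y$. For each probe $R$ in $D$,
\[
2^{-k}p\le\E\big[\chi\cdot(\xi(X,R)-\xi(Y,R))\big].
\]
Averaging over $R$ and passing to the limit gives $2^{-k}p\le\E[\chi\cdot(\tau_X(y)-\tau_Y(y))]=0$ for $y\in D$. The same argument applies after permuting $X,Y,Z$. One of the three always lies between the other two in the order $\rhd$, so $\Pr(\tau_X=\tau_Y=\tau_Z)=0$. An atom of mass $r$ at a constant vector would make this probability at least $r^3$.

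\medskip\noindent\emph{Step 3: the shape of the step functions.}
Let $v$ be in the support of $\lambda_k$ and $w$ in the support of $\lambda_l$. We claim that
\begin{equation}\label{eq:cross}
(v_i-w_j)(v_{i'}-w_{j'})\ge0\qquad\text{whenever }i\le i'\text{ and }j\le j'.
\end{equation}
Choose disjoint blocks $A,B$ of sizes $k,l$ and points $y<y'$ outside them. Arrange that $i$ points of $A$ and $j$ points of $B$ lie below $y$, and that $i'$ and $j'$ points lie below $y'$. By \eqref{eq:mono}, $\tau_A-\tau_B$ does not take strictly opposite signs at $y$ and $y'$. So \eqref{eq:cross} holds for $\lambda_k\otimes\lambda_l$-almost every pair. It is a closed condition, so it holds on the product of the supports.

Taking $j=j'$ shows that no entry of $w$ lies strictly between two entries of $v$. With $w=v$, this says that $v$ takes at most two values. Also with $w=v$, \eqref{eq:cross} gives $(v_a-v_b)(v_b-v_c)\ge0$ for $a<b<c$. Hence there is an index $i(v)\in[k]$ such that
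\[
v_0=\dots=v_{i(v)-1}\qquad\text{and}\qquad v_{i(v)}=\dots=v_k .
\]
If $v$ is constant we take $i(v)=1$.

Let $K(v)$ be the closed interval with endpoints $v_0$ and $v_k$, and let $x(v)$ be its midpoint. Neither of $K(v)$ and $K(w)$ has an endpoint in the interior of the other. So they are equal, or one lies weakly to the left of the other. Consequently $x(v)>x(w)$ implies $\min K(v)\ge\max K(w)$, while $x(v)=x(w)$ implies $K(v)=K(w)$. In the second case $(v_0-w_0)(v_k-w_l)\ge0$ forces $v_0=w_0$ and $v_k=w_l$.

Define $s(x)=1$ if $x=x(v)$ for some $v$ in one of the supports with $v_0>v_k$, and $s(x)=-1$ otherwise. Distinct nondegenerate intervals $K(v)$ have disjoint interiors, so there are countably many of them and $s$ is Borel. Let $\mu_k$ be the law of $(x(v),i(v))$ under $\lambda_k$.

\medskip\noindent\emph{Step 4: the order.}
Give each $B\in\mathcal B$ the level $x_B=x(v(B))$ and the pivot index $i_B=i(v(B))$. These pairs are independent, with laws $\mu_{|B|}$. By \eqref{eq:mono} and Step 2, almost surely $A\rhd B$ if and only if $\tau_A\ge\tau_B$, for distinct $A,B\in\mathcal B$.

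If $x_A>x_B$, then $\tau_A\ge\tau_B$ by Step 3. If $x_A=x_B$, the two functions have the same initial value and the same final value, and these differ by Step 2. Each function jumps once, at its pivot. If $s(x_A)=1$ the jump is downward, so the larger function is the one with the larger pivot. If $s(x_A)=-1$ the jump is upward, so the larger function is the one with the smaller pivot. Thus $\rhd$ is the pivot order defined by the $\mu_k$ and $s$.

If $f$ takes integer values, these are $0$ and $1$. Then $\rhd$ is not random, and every $\lambda_k$ is a point mass.
\end{proof}

This completes the proof of Theorem \ref{thm:NC}.

\begin{remark}\label{rem:unique}
The proof also tells when two choices of $(\mu_k,s)$ give the same family. Let $m$ be the distribution of the level under $\sum_k2^{-k}\mu_k$. For the corresponding pivot order, the law of large numbers gives
\[
\tau_B(y)=m\big([0,x_B)\big)+m\big(\{x_B\}\big)\,\one\big[s(x_B)(\piv(B)-y)>0\big].
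\]
The laws $\lambda_k$ of these step functions are determined by the family, and they determine it. So two choices give the same family exactly when they give the same $\lambda_k$.
\end{remark}

\subsection{Deterministic Orders}

By a \emph{total order on disjoint sets} we mean a relation on pairs of disjoint blocks of positive integers that totally orders every pairwise disjoint family. A deterministic pivot order is given by three pieces of data:
\begin{enumerate}
\item a total preorder on the sizes $1,2,3,\dots$;
\item a sign for each equivalence class of this preorder;
\item an index $i_k\in[k]$ for each size $k$.
\end{enumerate}
Blocks whose sizes are inequivalent are compared by the preorder. Otherwise one compares their pivots, in the direction given by the sign. Every such triple occurs, since a countable chain embeds in $[0,1]$. Different triples give different orders, by Remark \ref{rem:unique}.

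\begin{corollary}\label{cor:orders}
Let $\rhd$ be a total order on disjoint sets. The family $P^\rhd$ has the coproduct \textup{(ii)} of Definition \ref{def:NC} if and only if $\rhd$ is a deterministic pivot order. It then has the interleaved shuffle product as well.
\end{corollary}

\begin{proof}
Pivot orders are covered by Theorem \ref{thm:NC}. Conversely, suppose $P^\rhd$ satisfies (ii). It satisfies (iii) by construction. It satisfies (i) because any set of blocks has exactly one decreasing ordering. So it equals $P^f$ for a weight $f$.

Let $J_0=\{i:B_{i+1}\rhd B_i\}$. The definition of fillings gives $W(I)=\one[I\supseteq J_0]$, so $q(J)=\one[J=J_0]$. By Lemma \ref{lem:F} the family has the Murnaghan--Nakayama signs. By Theorem \ref{thm:NC} it comes from a deterministic pivot order.

Finally, the family determines the order. Let $C$ be the complement of $A\cup B$ in a large $[n]$. Then $A\rhd B$ exactly when $M_{A\cup B|C}$ occurs in $P^\rhd_{A|B|C}$.
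\end{proof}

Section 11 of \cite{Laz} calls an order \emph{standard-invariant} if comparisons are preserved by standardization, and \emph{shift-invariant} if they are preserved by translation. It asks whether either property implies the other. A standard-invariant order gives a family of the form $P^f$. So by Corollary \ref{cor:orders} the standard-invariant orders are exactly the deterministic pivot orders, and these are shift-invariant. The converse fails. Compare blocks by size, then by sum, then by minimum. This order is shift-invariant, and $\{3,4\}\rhd\{1,5\}\rhd\{2,3\}$. However, $15|34$ and $15|23$ have the same standardization.

We can also describe the integer families that are only required to have the shifted shuffle product.

\begin{corollary}
The powersum families in $\ncqsym$ with nonnegative integer monomial coefficients and the shifted shuffle product are in bijection with the following rules. For each set partition $\phi$, up to standardization, one chooses an ordering $\omega(\phi)$ of its blocks. Whenever $\phi=\phi'\cup\phi''$ with $\phi'$ entirely to the left of $\phi''$, one requires $\omega(\phi)\in\omega(\phi')\shuffle\omega(\phi'')$.
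\end{corollary}

\begin{proof}
A nonnegative integer weight is the indicator function of one ordering of each set partition. Now apply Propositions \ref{prop:weight} and \ref{prop:prod}.
\end{proof}

\begin{example}
Choose $\omega$ arbitrarily on the set partitions that have no such splitting into nonempty parts, and extend it by concatenating from left to right. Suppose we choose $\omega(14/2/3)=14|3|2$. Since $\omega(2/3)=2|3$, Lemma \ref{lem:F} gives
\[
[F_{22}]\rho(P_{14|3|2})=f(3|2)-f(14|3|2)=-1,
\]
although $\hgt((2,2),(2,1,1))=0$. Thus ``interleaved'' cannot be weakened to ``shifted'' in Theorem \ref{thm:NC}(c).
\end{example}

\subsection{Projecting an Arbitrary Pivot Order}

In \cite[Section 11]{Laz} a basis of $\qsym$ is obtained from $P^\rhd$ when $\rhd$ compares sizes first. This restriction disappears if one averages over all set compositions with given block sizes.

\begin{corollary}
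Let $P$ be any family satisfying the conditions of Theorem \ref{thm:NC}. Then
\[
P_\alpha=\aut(\alpha)\,\frac{a_1!\cdots a_k!}{n!}\sum_{\rho(\Phi)=\alpha}\rho(P_\Phi),
\]
summed over set compositions of $[n]$, is a monomial positive powersum family in $\qsym$ with the shuffle product. In particular it obeys \eqref{eq:MN}.
\end{corollary}

\begin{proof}
Write the given family as $P^f$. Let $B_1,\dots,B_k$ be independent, with $B_i$ made of $a_i$ independent uniform points of $(0,1)$. The standardization of $\Phi=B_1|\cdots|B_k$ is uniform among the set compositions with block sizes $\alpha$. So $P_\alpha=\aut(\alpha)\,\E\rho(P^f_\Phi)$.

Put $\bar f(\alpha)=\E f(\Phi)$. Disjoint segments of $\Phi$ are independent. Hence $\bar f$ is a nonnegative multiplicative weight that depends only on block sizes, and $\E\rho(P^f_\Phi)=\rho(P^{\bar f}_\Phi)$. The claim follows from Section \ref{sec:proofQ}.
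\end{proof}

\begin{example}
The main order of \cite{Laz} gives $\bar f(\alpha)=1/\aut(\alpha)$ for weakly decreasing $\alpha$ and $\bar f(\alpha)=0$ otherwise. This is the basis of \cite{AWW,Laz}. The order defined by $A\rhd B$ if $\max A<\max B$ gives
\[
\bar f(\alpha)=\prod_{i=1}^k\frac{a_i}{a_1+\dots+a_i},
\]
which is the basis of type 1 in \cite{BDHMN}. Both bases are therefore averages of bases of $\ncqsym$ defined by fillings.
\end{example}

\end{document}
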